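\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\hm}{\operatorname{Hm}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The zz-distance of an arbitrary monotone M\"obius structure on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every monotone M\"obius structure on the circle, we show that Buyalo's
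zz-distance makes the space of harmonic pairs a proper geodesic metric space,
that all lines are geodesics, and that limits along lines recover the
cross-ratio. The SRA-free condition, the Ptolemy inequality and the Increment
axiom are not needed. The space is Gromov hyperbolic if and only if the
structure is quasi-metric. It is boundary continuous under a uniformity
condition which holds for all strictly monotone structures, but it is not
boundary continuous for all ptolemaic monotone ones.
\end{abstract}

\section{Introduction}

A {\em M\"obius structure} $M$ on a set is a maximal family of semi-metrics
with common cross-ratios. A boundary continuous hyperbolic space induces one
on its boundary at infinity, and the {\em inverse problem} is to recover such
a space from $M$. For the circle $X=S^1$, Buyalo \cite{Bu18} proposed a
canonical candidate. Call $M$ {\em monotone} if it induces the usual topology
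of $X$ and satisfies

\smallskip
(M) \ $|xy||zu|>\max\{|xz||yu|,|xu||yz|\}$ whenever $(x,y)$ separates $(z,u)$.
\smallskip

\noindent The candidate is the 3-manifold $\hm$ of harmonic pairs of pairs of
points. The harmonic pairs with a given axis form a {\em line}, which carries
a natural length. Broken lines are called {\em zz-paths}, and the infimum of
their lengths is a pseudometric $\de$ on $\hm$.

Three results about $(\hm,\de)$ are known, all for ptolemaic $M$. Lines are
geodesics if $M$ satisfies the Increment axiom, an inequality for 7-tuples
\cite{Bu18}. The distance $\de$ is a proper geodesic metric inducing the
natural topology if $M$ satisfies axiom (M($\al$)), a M\"obius version of
Zolotov's SRA-free condition \cite{Bu19a}. Finally, $\hm$ is hyperbolic and
induces $M$ on its boundary if both axioms hold and $\al\ge\sqrt2-1$
\cite{Bu19b}.

Our first result needs only monotonicity, which is the condition used to define
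lines in the first place.

\begin{thm}\label{thm:main}
Let $M$ be a monotone M\"obius structure on the circle, not necessarily
ptolemaic. Then
\begin{itemize}
\item[(i)] $\de$ is a metric on $\hm$, its topology is the one induced from
$X^4$, and $(\hm,\de)$ is complete, proper and geodesic;
\item[(ii)] every line is a geodesic;
\item[(iii)] if $\xi_1,\dots,\xi_4\in X$ are distinct and $q_k$ tends to
$\xi_k$ along any line with the end $\xi_k$, then
$$\de(q_1,q_2)+\de(q_3,q_4)-\de(q_1,q_3)-\de(q_2,q_4)\longrightarrow
2\ln\frac{|\xi_1\xi_2||\xi_3\xi_4|}{|\xi_1\xi_3||\xi_2\xi_4|}.$$
\end{itemize}
\end{thm}

We say that $M$ is {\em quasi-metric} if there is $K\ge1$ such that

\smallskip
(Q) \ $|xy||zu|\le K\max\{|xz||yu|,|xu||yz|\}$ for all distinct $x,y,z,u$.
\smallskip

\noindent Ptolemaic structures satisfy (Q) with $K=2$.

\begin{thm}\label{thm:hyp}
For a monotone $M$, the space $(\hm,\de)$ is Gromov hyperbolic if and only if
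$M$ is quasi-metric. In that case its boundary at infinity is canonically
homeomorphic to $X$.
\end{thm}

It remains to ask whether the limit in (iii) exists for an arbitrary approach
to the boundary. The answer involves a uniform version (U) of monotonicity,
stated in sect.~\ref{subsect:axioms}. It holds under the hypotheses of
\cite{Bu19a}, for every $\al>0$. It also holds for every monotone structure
invariant under a cocompact Fuchsian group.

\begin{thm}\label{thm:cont}
(i) If a monotone $M$ satisfies (U), then $(\hm,\de)$ is a boundary continuous
hyperbolic space, and the M\"obius structure it induces on $X$ is $M$.

(ii) There is a ptolemaic monotone $M$ for which $(\hm,\de)$ is not boundary
continuous. For this $M$, Theorem~\ref{thm:main}(iii) fails if the points $q_k$
are allowed to approach $\xi_k$ arbitrarily.
\end{thm}

We do not obtain a necessary and sufficient condition for boundary continuity.
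Note also that Biswas \cite{Bi} constructed a different filling for every
compact antipodal space, as a space of M\"obius equivalent functions. His
filling is hyperbolic exactly in the quasi-metric case, and then it is boundary
continuous and induces the given cross-ratio. So the point of our theorems is
not the existence of some filling, but the geometry of the specific filling
$\hm$. We do not use the results of \cite{Bi}.

The main new tool is Lemma~\ref{lem:height}. Send any point of $X$ to infinity.
The entries of a harmonic pair then cut out three consecutive intervals, and
the logarithm of the length of the middle one is 1-Lipschitz on $\hm$.

\section{M\"obius structures}

\subsection{Basic notions}

We follow the conventions of \cite{Bu19a}. A {\em semi-metric} is a symmetric
function on $X^2$ which is zero on the diagonal and positive elsewhere. It is
finite, except that one point may be at infinite distance from all others. For
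each $\om\in X$, the structure $M$ contains a semi-metric $|xy|_\om$ with $\om$
infinitely remote. It is unique up to a constant factor, and it is obtained
from any $d\in M$ for which $\om$ is not infinitely remote by the inversion
\begin{equation}\label{eq:inversion}
|xy|_\om=\frac{d(x,y)}{d(x,\om)d(y,\om)}.
\end{equation}
The open balls of these semi-metrics, centered in $X_\om=X\setminus\{\om\}$,
generate the {\em $M$-topology}. We orient $X$. This orders each $X_\om$, and
$[x,y]$ denotes the closed arc running from $x$ to $y$.

\subsection{Axioms}\label{subsect:axioms}

A monotone structure is one satisfying (M) and

\smallskip
(T) \ the $M$-topology is the usual topology of $S^1$.
\smallskip

\noindent For pairs $(x,y)$, $(z,u)$ that separate each other, put
$$\kappa_1=\frac{|xz||yu|}{|xy||zu|},\qquad \kappa_2=\frac{|xu||yz|}{|xy||zu|}.$$
Axiom (M) says that $\kappa_1,\kappa_2<1$. In particular, $|xy|_\om$ strictly
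increases when the interval $xy\subset X_\om$ is enlarged. Given (M), the
Ptolemy inequality amounts to $\kappa_1+\kappa_2\ge1$, and (Q) amounts to
$\max\{\kappa_1,\kappa_2\}\ge1/K$. Axiom (M($\al$)) requires
$\kappa_1+\al\kappa_2\le1$ and $\al\kappa_1+\kappa_2\le1$. Our uniformity
condition is

\smallskip
(U) \ along any sequence of such 4-tuples, $\kappa_1\to1$ if and only if
$\kappa_2\to0$.
\smallskip

\noindent Equivalently, for varying $\om$ and $z$ between $x$ and $y$ in
$X_\om$, we have $|xz|_\om/|xy|_\om\to1$ if and only if
$|zy|_\om/|xy|_\om\to0$. Clearly (U) implies (Q), and (M($\al$)) together with
the Ptolemy inequality implies (U).

\begin{lem}\label{lem:continuous}
Assume (M). Then (T) holds if and only if $M$ contains a finite continuous
semi-metric.
\end{lem}

\begin{proof}
Assume (T). The product $|xy|_\om|x\om|_y$ does not depend on $x$. Hence both
$\{x:|xy|_\om<r\}$ and $\{x:|xy|_\om>r\}$ are balls, and $|xy|_\om$ is
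continuous in $x$ (cf.~\cite[Lemma~4.1]{Bu17}). Being separately continuous and
monotone in the ends of the interval $xy$, it is jointly continuous on
$X_\om^2$. Fix distinct $\om_0,o,o'$ and put
$$\la(x)=|xo|_{\om_0}+|xo'|_{\om_0},\qquad
d(x,y)=\frac{|xy|_{\om_0}}{\la(x)\la(y)},\qquad d(x,\om_0)=\frac1{2\la(x)}.$$
Then $d\in M$ is finite. By (\ref{eq:inversion}), on any $X_\om$ with
$\om\ne o,o'$ it has the form $|xy|_\om/(\la'(x)\la'(y))$, where
$\la'(x)=c|xo|_\om+c'|xo'|_\om$ and $c,c'>0$. So $d$ is continuous.

Conversely, if $d\in M$ is finite and continuous, then the balls
$\{x:d(x,y)<r\,d(x,\om)\}$ are open in $S^1$ and shrink to $y$ as $r\to0$.
\end{proof}

From now on $M$ is monotone. We fix a finite continuous $d\in M$ and normalize
$|xy|_\om$ by (\ref{eq:inversion}). For disjoint arcs $I=[x,z]$, $J=[y,u]$ put
$$\mu(I,J)=\ln\frac{d(x,y)d(z,u)}{d(x,u)d(z,y)}.$$
This function is symmetric and additive under subdivision of either arc. Axiom
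(M) says precisely that it is positive on nondegenerate arcs. This is the
familiar passage from a positive cross-ratio to a geodesic current, see
e.g.~\cite{BIPP}.

\begin{rem}
Suppose that $M$ is invariant under a group of homeomorphisms acting
cocompactly on distinct triples. Then (U) holds. Indeed, we may assume that
$(x,y,u)$ converges to a distinct triple and that $z$ converges. Each of the
conditions $\kappa_1\to1$, $\kappa_2\to0$ then means that $\lim z=\lim y$.
\end{rem}

\begin{exa}
Let $g(t)=te^{\sqrt t}$ and $|xy|_\infty=g(|x-y|)$ on $\R$. Axiom (M) holds
because $\ln g$ is increasing and strictly concave. Axiom (T) holds because
$g(|x-y|)/((1+g(|x|))(1+g(|y|)))$ extends continuously to
$(\R\cup\{\infty\})^2$ as a semi-metric. Since $g(2t)/g(t)\to\infty$, this
monotone structure is not quasi-metric.
\end{exa}

\section{Lines and zigzag paths}

The notions of this section come from \cite{Bu17,Bu18}. We include the short
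proofs, since the Ptolemy inequality is a standing assumption in \cite{Bu18}.

\subsection{Lines}

For a pair $a=(x,y)$ of distinct points put $t_a(z)=\ln(d(x,z)/d(y,z))$. By
(M), $t_a$ maps each of the two open arcs with the ends $x,y$ homeomorphically
onto $\R$. Let $\rho_a$ be the involution of $X$ which fixes $x,y$, swaps these
arcs and preserves $t_a$. Pairs $a=(x,y)$ and $b=(z,u)$ with four distinct
entries are {\em harmonic} if $d(x,z)d(y,u)=d(x,u)d(y,z)$, that is, if
$u=\rho_a(z)$. Such pairs separate each other. The space $\hm$ consists of all
harmonic $q=(a,b)$. Neither the order of the {\em axes} $a,b$ nor the order
within an axis matters.

The {\em line} $\h_a$ is the set of $q\in\hm$ with the axis $a$. The segment
between $q=(a,(z,u))$ and $q'=(a,(z',u'))$ has length
\begin{equation}\label{eq:length}
|qq'|=|t_a(z)-t_a(z')|=\mu(I,J).
\end{equation}
Here $I$ is the arc swept out by either of the two moving entries, and $J$ is
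the arc with the ends $x,y$ that misses $I$. A {\em zz-path} $S$ is a finite
chain of segments, called its sides, and $|S|$ is the sum of their lengths. We
put $\de(q,q')=\inf|S|$, over all zz-paths from $q$ to $q'$.

\subsection{Common perpendiculars}

Pairs $b,b'$ are in the {\em strong causal relation} if they bound disjoint
closed arcs $J,J'$. Any two pairs harmonic to the same pair are equal or in
this relation. The next lemma is essentially \cite[Lemmas~3.2 and~4.2]{Bu18},
where the uniqueness is credited to V.~Schroeder.

\begin{lem}\label{lem:perp}
If $b,b'$ are in the strong causal relation, there is a unique pair $c$
harmonic to both. It has one end in $\intr J$ and one in $\intr J'$, and it
depends continuously on $b,b'$.
\end{lem}

\begin{proof}
The map $\rho_b\rho_{b'}$ sends $J$ into $\intr J$, so it has a fixed point
$v\in\intr J$. Take $c=(v,\rho_{b'}(v))$. Any such pair $c$ separates both $b$
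and $b'$, so its ends lie as stated.

Let $I_1,I_2$ be the closed arcs between $J$ and $J'$, and let
$A_k\supset I_k$ be the arcs bounded by $c$. By (\ref{eq:length}),
$\mu(I_1,A_2)=\mu(I_2,A_1)$. A second solution would be in the strong causal
relation with $c$. Passing to it would enlarge one of $A_1,A_2$ and shrink the
other, which destroys this equality.

Finally, let $b_i\to b$ and $b_i'\to b'$. Any limit point
$(v,v')\in J\times J'$ of the corresponding pairs $c_i$ satisfies both
harmonicity equations. If $v$ were an end of $b$, the first equation would give
$v'=v$, which is impossible. Likewise $v'\notin b'$. Hence $(v,v')=c$.
\end{proof}

We call $c$ the {\em common perpendicular}, and $(c,b),(c,b')\in\h_c$ its
{\em feet}. Given $q=(a,b)$ and $q'=(a',b')$, choose a pair in the strong
causal relation with both $a$ and $a'$. The two common perpendiculars give a
zz-path from $q$ to $q'$ with at most five sides. So $\de$ is a finite
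pseudometric.

\section{Metric on $\hm$}

\subsection{Heights}

Fix $\om\in X$, and let $\hm_\om$ be the set of $q\in\hm$ having $\om$ as an
entry. If $q\notin\hm_\om$, denote its entries by $p_1<p_2<p_3<p_4$ in $X_\om$.
Its axes are then $(p_1,p_3)$ and $(p_2,p_4)$. Define the {\em height} by
$$\be_\om(q)=\ln|p_2p_3|_\om .$$
For $q=((\om,y),(z,u))\in\hm_\om$ put $\be_\om(q)=\ln|zy|_\om=\ln|yu|_\om$. The
equality of these two numbers makes $\be_\om$ continuous in the topology
induced from $X^4$. By (\ref{eq:inversion}),
\begin{equation}\label{eq:two_heights}
\be_x+\be_y=-2\ln d(x,y)\quad\text{on }\h_{(x,y)}.
\end{equation}

\begin{lem}\label{lem:height}
We have $|\be_\om(q)-\be_\om(q')|\le\de(q,q')$ for all $q,q'\in\hm$. If $q,q'$
lie on a line $\h_{(\om,y)}$, then $|\be_\om(q)-\be_\om(q')|=|qq'|$.
\end{lem}

\begin{proof}
The second claim is immediate from (\ref{eq:length}). For the first, it
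suffices to consider a segment $qq'$ on a line whose axis does not contain
$\om$. Such a line meets $\hm_\om$ only once, so by subdivision and continuity
we may assume that $qq'$ misses $\hm_\om$. Reversing the order of $X_\om$ and
exchanging $q,q'$ if necessary, we assume that the axis is $(p_1,p_3)$ and that
$p_2$ moves to $p_2'<p_2$. With $I=[p_2',p_2]$, we have
\begin{equation}\label{eq:split}
|qq'|=\ln\frac{|p_2'p_3|_\om}{|p_2p_3|_\om}
+\ln\frac{|p_1p_2|_\om}{|p_1p_2'|_\om}
=\mu(I,[p_3,\om])+\mu(I,[\om,p_1]).
\end{equation}
Both terms are positive, and the first one is $\be_\om(q')-\be_\om(q)$.
\end{proof}

For a zz-path $S$ from $q$ to $q'$, define its {\em loss} by
$$L_\om(S)=|S|-\be_\om(q')+\be_\om(q)\ge0.$$
The loss is additive under subdivision. Consider a side which misses $\hm_\om$
and on which $p_2$ sweeps out an arc $I$. If the side is {\em ascending}, that
is, if $\be_\om$ increases along it, then its loss is $\mu(I,[\om,p_1])$ by
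(\ref{eq:split}). If it is descending, its loss is at least its length. In both
cases
\begin{equation}\label{eq:loss}
L_\om\ge\mu(I,[\om,p_1]).
\end{equation}
Symmetrically, $L_\om\ge\mu(I,[p_4,\om])$ if $p_3$ sweeps out $I$.

\subsection{Nondegeneracy and completeness}

\begin{pro}\label{pro:topology}
The distance $\de$ is a metric, and its topology is induced from $X^4$.
\end{pro}

\begin{proof}
Let $q\in\hm$. Choose disjoint closed arcs $I_1,\dots,I_4$, numbered
cyclically, each containing one entry of $q$ in its interior. That entry
divides $I_k$ into two arcs $I_k^\pm$. The sets $V$ of harmonic pairs with an
entry in each $\intr I_k$ form a base of neighborhoods of $q$ in the induced
topology.

Follow a zz-path from $q$ until it first leaves $V$. By that time some entry,
say the $k$th, has swept out all of $I_k^+$ or all of $I_k^-$. By
(\ref{eq:length}), a side on which this entry sweeps out $I$ has length at
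least $\mu(I,I_{k+2})$, with indices modulo 4. So $V$ contains the open
$\de$-ball about $q$ of radius $\min_{k,\pm}\mu(I_k^\pm,I_{k+2})>0$. In
particular, $\de$ is nondegenerate.

Conversely, let $q_i=(a_i,b_i)$ tend to $q=(a,b)$ in the induced topology.
Given $\ep>0$, take $(\wt a,b)\in\h_b$ at distance $\ep$ from $q$ along this
line. For large $i$, the pairs $a_i,\wt a$ have a common perpendicular $c_i$,
and $c_i\to b$ by Lemma~\ref{lem:perp}. The sides of the zz-path
$$(a_i,b_i),\ (a_i,c_i),\ (\wt a,c_i),\ (\wt a,b),\ (a,b)$$
have lengths tending to $0,\ep,0,\ep$. Hence $\de(q_i,q)\to0$.
\end{proof}

For $\xi\in X$, we write $q_i\to\xi$ if every neighborhood of $\xi$ contains at
least three entries of $q_i$ for all large $i$.

\begin{lem}\label{lem:compact}
(i) Every sequence in $\hm$ has a subsequence which converges in $\hm$ or to a
point of $X$.

(ii) If $q_i\to\xi$ and the points $\om_i$ stay outside a neighborhood of
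$\xi$, then $\be_{\om_i}(q_i)\to-\infty$.

(iii) If $q_i\to\xi$ and $\de(q_i,q_i')$ is bounded, then $q_i'\to\xi$.
\end{lem}

\begin{proof}
(i) Let $((x,y),(z,u))$ be a limit point in $X^4$. If its entries are distinct,
it is harmonic. If $x=y$, then $z$ or $u$ equals $x$, since the axes separate
each other. The case $z=u$ is similar. If entries of different axes coincide,
say $x=z$, then $d(x,u)d(y,z)=0$, so again three entries coincide.

(ii) Three entries in a short arc about $\xi$ are consecutive in $X_{\om_i}$.
Hence both ends of the interval defining $\be_{\om_i}(q_i)$ tend to $\xi$.

(iii) By (ii) and Lemma~\ref{lem:height}, $q_i$ and $q_i'$ leave every bounded
set. By (i), it suffices to exclude the case $q_i'\to\xi'\ne\xi$. One of the
axes $(x_i,y_i)$ of $q_i$ has both ends tending to $\xi$. By
(\ref{eq:two_heights}), we can label them so that
$\be_{x_i}(q_i)\ge-\ln d(x_i,y_i)\to+\infty$. But $\be_{x_i}(q_i')\to-\infty$
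by (ii), which contradicts Lemma~\ref{lem:height}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i),(ii)]
Part (ii) follows from Lemma~\ref{lem:height}, with $\om$ an end of the line.
By Lemmas~\ref{lem:height} and~\ref{lem:compact}, a $\de$-bounded sequence has
a subsequence converging in $\hm$. By Proposition~\ref{pro:topology},
$(\hm,\de)$ is therefore proper, hence complete. It is a length space, so it is
geodesic by the Hopf--Rinow theorem \cite[I.3.7]{BH}.
\end{proof}

\subsection{Recovering the cross-ratio}

A sequence $q_i=((x_i,y),(z_i,u_i))$ is called {\em radial with limit $\xi$} if
$y\ne\xi$ is fixed and $x_i,z_i,u_i\to\xi$. For example, a sequence tending to
$\xi$ along a line $\h_{(\xi,y)}$ is radial. We put $b_i=(z_i,u_i)$ and
$\ell_i=-\ln d(x_i,z_i)$.

\begin{lem}\label{lem:turn}
Let $q_i$ be radial with limit $\xi$, and let $\wt q_i=((v_i,w_i),b_i)\in\hm$
with $w_i\to w\ne\xi$. Then $\de(q_i,\wt q_i)\to0$ and
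$\ln d(v_i,z_i)=-\ell_i+o(1)$.
\end{lem}

\begin{proof}
By continuity of $d$, both $t_{b_i}(y)$ and $t_{b_i}(w_i)$ tend to 0. This
gives the first claim. Since $t_{b_i}(v_i)=t_{b_i}(w_i)$, it also gives
$d(v_i,z_i)/d(v_i,u_i)\to1$. The point $v_i$ lies on the short arc between
$z_i$ and $u_i$, so the interval defining $\be_y(\wt q_i)$ is $z_iv_i$ or
$v_iu_i$. Therefore
$$\be_y(\wt q_i)=\ln d(v_i,z_i)-2\ln d(\xi,y)+o(1),\qquad
\be_y(q_i)=-\ell_i-2\ln d(\xi,y)+o(1).$$
The second claim now follows from Lemma~\ref{lem:height}.
\end{proof}

\begin{pro}\label{pro:radial}
Let $q_i,q_i'$ be radial with limits $\xi\ne\xi'$, and let $p\in\hm_\xi$. Then
\begin{align}
\de(q_i,q_i')&=\ell_i+\ell_i'+2\ln d(\xi,\xi')+o(1),\label{eq:radial1}\\
\de(p,q_i)&=\ell_i-\be_\xi(p)+o(1).\label{eq:radial2}
\end{align}
\end{pro}

\begin{proof}
For large $i$, the pairs $b_i,b_i'$ have a common perpendicular $(v_i,v_i')$,
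which tends to $(\xi,\xi')$. By Lemma~\ref{lem:turn}, its feet are within
$o(1)$ of $q_i$ and $q_i'$. As lines are geodesics, the distance between the
feet is
$$\ln\frac{d(v_i,z_i')\,d(v_i',z_i)}{d(v_i,z_i)\,d(v_i',z_i')}
=\ell_i+\ell_i'+2\ln d(\xi,\xi')+o(1).$$

Next let $p=((\xi,y'),b')$ with $b'=(z',u')$. The common perpendicular
$(v_i,w_i)$ to $b_i,b'$ has $v_i\to\xi$, and so $w_i=\rho_{b'}(v_i)\to y'$. Its
feet are within $o(1)$ of $q_i$ and $p$, and the distance between them is
$$\ln\frac{d(v_i,z')\,d(w_i,z_i)}{d(v_i,z_i)\,d(w_i,z')}
=\ell_i-\ln|y'z'|_\xi+o(1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Apply (\ref{eq:radial1}) to each of the four distances. The terms $\ell_i$
cancel.
\end{proof}

\section{Hyperbolicity}

Recall that a metric space is {\em hyperbolic} if, for some $\Delta\ge0$, the
mutual distances of any four points satisfy
\begin{equation}\label{eq:four}
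\de_{12}+\de_{34}\le\max\{\de_{13}+\de_{24},\de_{14}+\de_{23}\}+2\Delta.
\end{equation}
The Gromov product is $(q|q')_o=\frac12(\de(o,q)+\de(o,q')-\de(q,q'))$.

In the next two lemmas we assume (Q), fix $\om$ and write $|xy|=|xy|_\om$. Thus
$|xy|\le K\max\{|xz|,|zy|\}$ on $X_\om$. As in \cite{Bu19b}, we reduce the
problem to $\hm_\om$, which we then compare with a hyperbolic cone. We use the
cone distance of Bonk and Schramm \cite{BoS}.

\begin{lem}\label{lem:cobounded}
Let $q\notin\hm_\om$. The distances from $q$ to $\hm_\om$, measured along the
two lines through $q$, are the logarithms of
\begin{equation}\label{eq:ratios}
\frac{|p_1p_2|}{|p_2p_3|}=\frac{|p_1p_4|}{|p_3p_4|}>1\quad\text{and}\quad
\frac{|p_3p_4|}{|p_2p_3|}=\frac{|p_1p_4|}{|p_1p_2|}>1.
\end{equation}
The smaller distance is at most $2\ln K$. The finite entries of the two points
of $\hm_\om$ so obtained lie in $[p_1,p_4]$.
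\end{lem}

\begin{proof}
The equalities express harmonicity, and the inequalities follow from (M). The
point of $\h_{(p_1,p_3)}\cap\hm_\om$ has the entries $\om,p_1,y,p_3$, where
$p_1<y<p_3$ and $|p_1y|=|yp_3|$. So its distance from $q$ is given by
(\ref{eq:length}) as stated. The other line is symmetric. If, say,
$|p_1p_2|\le|p_3p_4|$, then $|p_3p_4|$ is the largest of the three consecutive
distances, and $|p_1p_4|\le K^2|p_3p_4|$.
\end{proof}

Let $q(y,r)$ be the point of $\h_{(\om,y)}$ of height $\ln r$. For $q=q(y,r)$
and $q'=q(y',r')$ put $D(q,q')=\max\{r,r',|yy'|\}$.

\begin{lem}\label{lem:cone}
There is $C=C(K)$ such that for all $q,q'\in\hm_\om$,
$$0\le\de(q,q')-\ln\frac{D(q,q')^2}{rr'}\le C.$$
\end{lem}

\begin{proof}
Write $D=D(q,q')$ and assume $r\ge r'$. If $D=r$, the lower bound is
Lemma~\ref{lem:height}. Otherwise $D=|yy'|>r'$, and we may assume that the
finite entries of $q'$ are ordered as $y<z'<y'<u'$. Up to a common additive
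constant, inversion at $y$ gives
$$\be_y(q)=-\ln r,\qquad
\be_y(q')=\ln\frac{r'}{|yy'||yu'|}\le\ln\frac{r'}{D^2}.$$
So Lemma~\ref{lem:height} applies again.

For the upper bound, rescale so that $D=1$, and put $R=2K^2$. Move along lines
from $q$ to $q(y,1)=((\om,y),b)$, and from $q'$ to $q(y',R)=((\om,y'),b')$. The
total length is $\ln(R/(rr'))$. It remains to bound the distance between these
two points in terms of $K$.

Let $b=(z,u)$ and $b'=(z',u')$. Then $1<|zu|\le K$, and every $s$ in the
interval $zu$ satisfies $|sy'|\le K$. Hence $zu$ lies inside the interval
$z'u'$, and
\begin{equation}\label{eq:far}
R/K\le|sz'|,\ |su'|\le KR\qquad\text{for } s\in zu.
\end{equation}
Let $(v,w)$ be the common perpendicular to $b,b'$. By symmetry we may assume
that $z'<z<v<u<u'<w$, where possibly $w=\om$. In that case a ratio of distances
from $w$ is read as 1. We estimate the three sides of the zz-path from
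$q(y,1)$ to $q(y',R)$ through the feet.

The side on $\h_b$ has length $|\ln(|wz|/|wu|)|$. This is at most $\ln K$,
because $|wz|>|wu|\ge R/K>|zu|$. By harmonicity, $|vu|\le K|vz|$, so
$1<|zu|\le K^2|vz|$. The side on $\h_{b'}$ has length
$|\ln(|vz'|/|vu'|)|\le2\ln K$ by (\ref{eq:far}). Since $|wz|\le|wz'|$, the
middle side has length
$$\ln\frac{|vz'||wz|}{|vz||wz'|}\le\ln\frac{|vz'|}{|vz|}\le\ln(K^3R).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
If (\ref{eq:four}) holds, then (\ref{eq:radial1}) gives (Q) with $K=e^\Delta$.

Conversely, assume (Q). Then $D(q,q'')\le K\max\{D(q,q'),D(q',q'')\}$ on
$\hm_\om$. For four points, this implies
$$D_{12}D_{34}\le K^2\max\{D_{13}D_{24},D_{14}D_{23}\}.$$
Indeed, by symmetry we may assume that $D_{13}$ is the least of the four
numbers on the right, and then $D_{12}\le KD_{23}$ and $D_{34}\le KD_{14}$. Now
Lemma~\ref{lem:cone} gives (\ref{eq:four}) on $\hm_\om$, and
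Lemma~\ref{lem:cobounded} extends it to $\hm$.

To identify the boundary, let $q_i\to\xi$ and $q_i'\to\xi'$, and choose
$\om\ne\xi,\xi'$. By Lemmas~\ref{lem:cobounded} and~\ref{lem:compact}(iii),
after a bounded displacement we have $q_i=q(y_i,r_i)$ with $y_i\to\xi$,
$r_i\to0$, and similarly for $q_i'$. For $o=q(y_0,1)$, Lemma~\ref{lem:cone}
gives
$$(q_i|q_j')_o=\ln\frac{D(o,q_i)D(o,q_j')}{D(q_i,q_j')}+O(1).$$
As $i,j\to\infty$, the numerator stays bounded away from 0 and $\infty$, while
$D(q_i,q_j')\to|\xi\xi'|_\om$. So this product tends to infinity if $\xi=\xi'$,
and it stays bounded otherwise. Together with Lemma~\ref{lem:compact}(i), this
identifies $X$ with the Gromov boundary, and our convergence $q_i\to\xi$ with
the usual one. Moreover, $e^{-(\xi|\xi')_o}$ is comparable to $|\xi\xi'|_\om$
on compact subsets of $X_\om$. Hence the identification is continuous, and it
is a homeomorphism because $X$ is compact.
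\end{proof}

\section{Boundary continuity}

A hyperbolic space is {\em boundary continuous} if $(q_i|q_i')_o$ has a limit,
depending only on $o$ and on the limits of $q_i,q_i'$, whenever these sequences
converge in the space or to its boundary. The induced M\"obius structure is
then the class of $e^{-(\xi|\xi')_o}$.

We use three standard facts about proper geodesic hyperbolic spaces
\cite[III.H]{BH}. If $q_i\to\xi$, geodesics from $q$ to $q_i$ subconverge to a
ray tending to $\xi$. Two unit speed rays with the same limit stay a bounded
distance apart. A geodesic from $q$ to $q'$ passes within
$(q|q')_o+\mathrm{const}$ of $o$.

\subsection{Uniformly monotone structures}

In this subsection $M$ satisfies (U), and hence (Q).

\begin{lem}\label{lem:small_loss}
For every $\ep>0$ there is $\tau>0$ with the following property. If a zz-path
$S$ starts at $q$, $\ep\le|S|\le2\ep$ and $L_\om(S)\le\tau$, then
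$\dist(q,\hm_\om)\le3\ep$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of such paths $S$ and points $\om$, with
$L_\om(S)\to0$ and with all points of $S$ at distance more than $\ep$ from
$\hm_\om$. We suppress the index. Rescale $|\cdot|=|\cdot|_\om$ so that the
initial positions $x_2,x_3$ of $p_2,p_3$ satisfy $|x_2x_3|=1$. Then
$e^{-2\ep}\le|p_2p_3|\le e^{2\ep}$ on $S$, and both ratios in
(\ref{eq:ratios}) exceed $e^\ep$ on $S$.

These ratios are uniformly bounded. Indeed, suppose that the first one tends to
infinity at some points of the paths. Then
$|p_2p_4|\le K|p_3p_4|=o(|p_1p_4|)$. By (U) the second ratio tends to 1, a
contradiction. The other case is symmetric. Thus $|p_1p_4|$ is uniformly
bounded on $S$.

By Lemma~\ref{lem:cobounded}, each point of $S$ is within $2\ln K$ of some
$q(y,r)$ with $y\in[p_1,p_4]$. These points have uniformly bounded heights and
mutual distances, so Lemma~\ref{lem:cone} bounds the mutual distances of the
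points $y$. Hence all entries of all points of $S$ lie in a subset of $X_\om$
of uniformly bounded diameter.

Let $m_1<m_2$ be the leftmost positions of $p_1,p_2$ on $S$, and let $m_3$ be
the rightmost position of $p_3$. Since $p_2$ sweeps out $[m_2,x_2]$, summing
(\ref{eq:loss}) over the sides gives
$$L_\om(S)\ge\mu([m_2,x_2],[\om,m_1])=\ln\frac{|m_1x_2|}{|m_1m_2|}.$$
By (U), $|m_2x_2|/|m_1x_2|\to0$, and therefore $|m_2x_2|\to0$. Symmetrically,
$|x_3m_3|\to0$. Two more applications of (U) give $|m_2x_3|\to1$ and then
$|m_2m_3|\to1$. So the height gained along $S$ is at most $\ln|m_2m_3|=o(1)$.
But this gain equals $|S|-L_\om(S)\ge\ep-o(1)$, a contradiction.
\end{proof}

\begin{lem}\label{lem:ray}
For every geodesic ray $\ga$ and every $\om\in X$, we have
$\dist(\ga(t),\hm_\om)\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $\ga$ have unit speed and tend to $\xi$, and take any $\eta\ne\xi$. The ray
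stays a bounded distance from a ray of $\h_{(\xi,\eta)}$. By
Lemma~\ref{lem:height} and (\ref{eq:two_heights}), the functions
$t-\be_\xi(\ga(t))$ and $t+\be_\eta(\ga(t))$ are bounded and nondecreasing, so
they converge. Fix $\ep>0$. For large $t$, an almost shortest zz-path from
$\ga(t)$ to $\ga(t+\ep)$ has arbitrarily small loss $L_\xi$, and its reverse
has arbitrarily small loss $L_\eta$. Lemma~\ref{lem:small_loss} now gives the
claim for $\om=\xi$ and for $\om=\eta$.
\end{proof}

We deduce that there is only one horofunction at each boundary point. For the
general principle that approaching rays force this, compare \cite{AFGG}. Put
$$B_\xi(q)=\inf_{p\in\hm_\xi}\bigl(\de(q,p)-\be_\xi(p)\bigr).$$
By Lemma~\ref{lem:height}, $B_\xi\ge-\be_\xi$, with equality on $\hm_\xi$.

\begin{pro}\label{pro:horo}
If $q_i\to\xi$, then $\de(\cdot,q_i)-\de(o,q_i)\to B_\xi-B_\xi(o)$ uniformly on
compact sets.
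\end{pro}

\begin{proof}
By the Arzel\`a--Ascoli theorem, it suffices to identify a subsequential limit
$f$. It is 1-Lipschitz, and $f(o)=0$. From any point $q$ there is a ray $\ga$
tending to $\xi$ with $f(\ga(t))=f(q)-t$, namely a limit of geodesics from $q$
to $q_i$.

Let $q,q'\in\hm_\xi$, let $\ga$ be such a ray from $q$, and fix $\eta\ne\xi$.
By Lemma~\ref{lem:ray}, there are $m_n\in\hm_\eta$ with $\de(m_n,\ga(n))\to0$.
They tend to $\xi$, so they form a radial sequence. We have
$f(q)=\de(q,m_n)+f(m_n)+o(1)$ and $f(q')\le\de(q',m_n)+f(m_n)$. By
(\ref{eq:radial2}),
$$f(q')-f(q)\le\be_\xi(q)-\be_\xi(q').$$
Exchanging $q$ and $q'$, we see that $f=c-\be_\xi$ on $\hm_\xi$ for a constant
$c$.

Since $f$ is 1-Lipschitz, $f\le B_\xi+c$ everywhere. For any $q\in\hm$, the
corresponding ray $\ga$ comes arbitrarily close to $\hm_\xi$ by
Lemma~\ref{lem:ray}. This gives $f(q)\ge B_\xi(q)+c$.
\end{proof}

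\begin{proof}[Proof of Theorem~\ref{thm:cont}(i)]
The space is hyperbolic by Theorem~\ref{thm:hyp}. If one of the two sequences
converges in $\hm$, the Gromov products converge by
Proposition~\ref{pro:horo}. If both tend to the same boundary point, the
products tend to infinity. So let $q_i\to\xi$ and $q_i'\to\xi'\ne\xi$. For
every $p\in\hm$,
$$2(q_i|q_i')_o\ge\de(o,q_i)-\de(p,q_i)+\de(o,q_i')-\de(p,q_i'),$$
with equality if $p$ is on a geodesic from $q_i$ to $q_i'$. These geodesics all
meet a fixed compact ball. By Proposition~\ref{pro:horo},
$$2(q_i|q_i')_o\to B_\xi(o)+B_{\xi'}(o)-\min_{\hm}(B_\xi+B_{\xi'}),$$
which does not depend on the sequences.

We evaluate this limit on radial sequences. For those,
$\de(o,q_i)-\ell_i\to B_\xi(o)$ by (\ref{eq:radial2}) and
Proposition~\ref{pro:horo}. Hence (\ref{eq:radial1}) gives
$$e^{-(\xi|\xi')_o}=d(\xi,\xi')\,e^{-B_\xi(o)/2}\,e^{-B_{\xi'}(o)/2}.$$
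This semi-metric has the same cross-ratios as $d$.
\end{proof}

\subsection{A ptolemaic structure without boundary continuity}

We construct a structure with a channel in $\hm$ running from $0$ to $\infty$.
One can travel along the channel with almost no loss, but one cannot leave it
without a definite loss.

Let $X=\R\cup\{\infty\}$. In this subsection, $s=\ln|x|$ and $\theta=\arctan x$
serve as coordinates of $x$, and $s',\theta'$ as those of $y$. Define
$$F(t)=\begin{cases}3,&t\le\frac52,\\ 3+\frac12(t-\frac52)^2,&\frac52\le
t\le\frac72,\\ t,&t\ge\frac72,\end{cases}\qquad
G(t)=\begin{cases}1+\ln t,&0<t\le1,\\ t,&t\ge1.\end{cases}$$
Let $\Phi(x,y)=F(|s-s'|)$ if $xy<0$, and $\Phi(x,y)=G(|s-s'|)$ if $xy>0$. Let
$g(x,y)=\frac12|\theta-\theta'|(\pi-|\theta-\theta'|)$. For a small
$\ep\in(0,1)$, put
$$d(x,y)=\frac{\exp(\Phi(x,y)+\ep g(x,y))}{\cosh s\,\cosh s'}.$$
We have $\Phi=|s-s'|$ when $|s-s'|\ge\frac72$, and $\Phi\le|s-s'|+3$ always.
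Hence $d$ extends to a finite continuous semi-metric on $X$. Let $M$ be its
M\"obius structure. It is invariant under $x\mapsto-x$.

Taking mixed derivatives of $\ln d$, we find that $\mu(I,J)$ is the measure of
$I\times J$ with respect to
\begin{equation}\label{eq:density}
\phi\,|ds\,ds'|+\ep\,|d\theta\,d\theta'|,\qquad
\phi=\begin{cases}1,& xy<0,\ \frac52\le|s-s'|\le\frac72,\\
(s-s')^{-2},& xy>0,\ |s-s'|\le1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
There is no singular part at $0$ or $\infty$, since near these points $\Phi$ is
locally a function of $x$ plus a function of $y$. So $M$ is monotone, by
Lemma~\ref{lem:continuous}.

The canonical structure corresponds to the measure $|dx\,dy|/(x-y)^2$, which
dominates $|d\theta\,d\theta'|$. In the coordinates $s,s'$ its density is
$1/(4\cosh^2\frac{s-s'}2)$ for $xy<0$, and $1/(4\sinh^2\frac{s-s'}2)$ for
$xy>0$. Hence (\ref{eq:density}) is at most $N$ times the canonical measure,
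for some $N$. The ratios $\kappa_1,\kappa_2$ of $d^{1/N}$ are therefore no
smaller than the canonical ones, whose sum is 1. So $d^{1/N}$ defines a
ptolemaic monotone structure. Replacing $d$ by $d^{1/N}$ preserves $\hm$ and
divides $\de$ by $N$. It thus suffices to work with $d$.

Write $\be=\be_\infty$ and $L=L_\infty$. For a harmonic pair with entries
$p_1<p_2<0<p_3<p_4$, let $s_j,\theta_j$ be the coordinates of $p_j$, and put
$$\la=s_1-s_2,\quad\nu=s_4-s_3,\quad A=s_4-s_2,\quad A'=s_1-s_3.$$
The channel $W\subset\hm$ is the open set of such pairs with
$$\la,\nu>\tfrac34,\qquad|A-3|,\ |A'-3|<\tfrac14.$$
It is disjoint from $\h_{(0,\infty)}$. On its closure we have
$|s_2-s_3|\le\frac52$ and $|s_1-s_4|\le\frac52$. Put
$$\Psi(t)=t-G(t)\ge0,\qquad k(t)=-\Psi'(t)=\max\{1/t-1,0\},$$
and $E=A-\Psi(\nu)$, $E'=A'-\Psi(\la)$. Below, $O(\ep)$ involves only absolute
constants.

\begin{lem}\label{lem:channel}
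Let $S$ be a zz-path in the closure of $W$ with $L(S)\le1$. Between the ends of
$S$, each of $\Psi(\la),\Psi(\nu)$ increases by at most $L(S)$, and each of
$E,E'$ changes by at most $L(S)+O(\ep)$.

If $S$ is any zz-path in the closure of $W$ whose sides all ascend and on which
$\la,\nu\ge1$, then $L(S)\le\pi^2\ep$.
\end{lem}

\begin{proof}
Consider an ascending side with the axis $(p_1,p_3)$. On it, $s_2$ and $s_4$
increase. We compute the elements of length and loss from (\ref{eq:length}),
(\ref{eq:split}) and (\ref{eq:density}). Since $|s_2-s_3|\le\frac52$, exactly
one of the two bands $\frac52\le\pm(s-s')\le\frac72$ contributes for $p_2$, and
it contributes its full mass 1. The same holds for $p_4$. Therefore
$$dl=(1+k(\la))\,ds_2+e_2=(1+k(\nu))\,ds_4+e_4,\qquad dL=k(\la)\,ds_2+e_2',$$
where $0\le e_j,e_j'\le\pi\ep\,|d\theta_j|$. It follows that
\begin{gather*}
d\Psi(\la)=k(\la)\,ds_2,\qquad d\Psi(\nu)=-k(\nu)\,ds_4,\\
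dE=k(\la)\,ds_2+e_2-e_4,\qquad dE'=-k(\la)\,ds_2.
\end{gather*}
On a descending side these four differentials change sign, and $dL\ge dl$. So
in both directions $d\Psi(\la)\le dL$ and $d\Psi(\nu)\le dL$, while $|dE|$ and
$|dE'|$ are at most $dL+\pi\ep\sum_j|d\theta_j|$. By the symmetry
$x\mapsto-x$, the same holds on sides with the axis $(p_2,p_4)$.

Each $|\theta_j|$ takes values in $(0,\pi/2)$ and does not decrease on
ascending sides. On descending sides, $|d\theta_j|\le|ds_j|\le dl\le dL$. Hence
the total variation of $\theta_j$ is at most $\pi/2+2L(S)$. This proves the
first claim. Under the assumptions of the second, $k(\la)=k(\nu)=0$, so
$dL\le\pi\ep(|d\theta_2|+|d\theta_3|)$. Each of these two variations is at most
$\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}(ii)]
For 4-tuples with $|s_2-s_3|,|s_1-s_4|\le\frac52$, the harmonicity equation has
the form $G(\la)+G(\nu)=6+O(\ep)$. So for small $\ep$ and every $n$, the
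intermediate value theorem gives $m_n^-\in W$ with
$$s_2=s_3=-n,\qquad\la=3,\qquad\nu=3+O(\ep).$$
At this point $\Psi(\la)=\Psi(\nu)=0$ and $E,E'=3+O(\ep)$. Also $m_n^-\to0$.

Note that $\Psi(\frac34)=\ln\frac43-\frac14>0.03$. We claim that, for small
$\ep$, a zz-path from $m_n^-$ with loss at most $0.01$ cannot leave $W$. Indeed,
at the first exit Lemma~\ref{lem:channel} would give
$\Psi(\la),\Psi(\nu)\le0.01$ and $|A-3|,|A'-3|\le0.02+O(\ep)$. These
inequalities place the point inside $W$. Consequently,
\begin{equation}\label{eq:barrier}
\de(m_n^-,q)\ge\be(q)-\be(m_n^-)+0.01\qquad\text{for all }q\notin W.
\end{equation}

Assume also that $\pi^2\ep<0.005$. Starting from $m_n^-$, ascend along the axis
$(p_1,p_3)$ until $\la=2$. Then ascend along $(p_2,p_4)$ until $\nu=2$, and keep
alternating. As long as this path stays in the closure of $W$, we have
$\la,\nu\ge2$ on it, so its loss is at most $\pi^2\ep$. By the claim, it never
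leaves $W$. Since $\la+\nu=A+A'>\frac{11}2$, each side after the first
increases $s_2$ or $s_3$ by at least $\frac32$. We stop at a vertex $m_n^+$
with $s_2\ge n$. Then $m_n^+\to\infty$, and
\begin{equation}\label{eq:cheap}
\de(m_n^-,m_n^+)\le\be(m_n^+)-\be(m_n^-)+0.005.
\end{equation}

Take $l_n^-\to0$ and $l_n^+\to\infty$ on $\h_{(0,\infty)}$. By
Lemma~\ref{lem:height}, for large $n$ we have
$\de(l_n^-,l_n^+)=\be(l_n^+)-\be(l_n^-)$ and
$\de(l_n^-,m_n^+)\ge\be(m_n^+)-\be(l_n^-)$. Write
$$\langle p,p';q,q'\rangle=\de(p,q)+\de(p',q')-\de(p,q')-\de(p',q).$$
Together with (\ref{eq:barrier}) and (\ref{eq:cheap}), these relations give
\begin{equation}\label{eq:gap}
\langle m_n^-,l_n^-;l_n^+,m_n^+\rangle\ge0.005.
\end{equation}
For any base point $o$, the left-hand side equals
$$2\bigl((m_n^-|m_n^+)_o+(l_n^-|l_n^+)_o-(m_n^-|l_n^+)_o-(l_n^-|m_n^+)_o\bigr).$$
The space is hyperbolic by Theorem~\ref{thm:hyp}, and these four products are
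bounded. Hence the Gromov product has no limit at the pair of boundary points
$(0,\infty)$.

Finally, take any $v_n\to1$ and $w_n\to-1$ in $\hm$. The left-hand side of
(\ref{eq:gap}) is also equal to
$$\langle m_n^-,v_n;l_n^+,w_n\rangle-\langle m_n^-,v_n;m_n^+,w_n\rangle
-\langle l_n^-,v_n;l_n^+,w_n\rangle+\langle l_n^-,v_n;m_n^+,w_n\rangle.$$
If $\langle\cdot,\cdot\,;\cdot,\cdot\rangle$ had an unrestricted finite limit at
the 4-tuple $(0,1,\infty,-1)$, this expression would tend to 0. So the
conclusion of Theorem~\ref{thm:main}(iii) fails for an arbitrary approach to
the boundary.
\end{proof}

\end{document}
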